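\documentclass[pra,onecolumn,11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{{\cal E}}

\begin{document}
\title{Self-bound Bose mixtures with arbitrary masses: Lee-Huang-Yang energy, phase diagram, surface tension and droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Bose mixtures at zero temperature using Density Functional Theory in the Local Density Approximation. For any number of species, with arbitrary masses and couplings, we reduce the Lee-Huang-Yang energy to a single integral of the trace of a matrix power, free of subtractions. It follows that the effective expression in current use for heteronuclear mixtures is an upper bound, that the locally stable states form a convex set, and that two coexisting phases never contain the same set of species. For attractive binary mixtures we determine the phase diagram at every mass ratio, without expanding around the collapse threshold. We bound the surface tension from both sides and obtain the leading correction to the density-locked value, which is logarithmic and depends on composition. Finally, we prove that a finite droplet of negative energy never saturates: it binds any number of excess atoms, in a halo whose binding energy obeys a universal law.
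\end{abstract}

\maketitle

\section{Introduction}

Petrov showed that the Lee-Huang-Yang (LHY) energy \cite{Lee57} can arrest the mean-field collapse of a Bose mixture and turn it into a dilute liquid \cite{Pet15}. Droplets of this liquid have been produced with two spin states of $^{39}$K \cite{Cab18,Sem18} and with the heteronuclear pairs $^{41}$K-$^{87}$Rb \cite{Der19} and $^{23}$Na-$^{87}$Rb \cite{Guo21}.

For unequal masses the LHY energy is hard to handle. Ancilotto, Barranco, Guilleumas and Pi \cite{Anc18} wrote it for two species at the collapse threshold as a momentum integral over nested square roots, whose terms diverge separately. Minardi {\it et al.} \cite{Min19} proposed a simple effective expression, which they checked numerically and by expansion around equal masses. Naidon and Petrov \cite{Nai21} reduced the binary integral to elliptic functions and gave the result explicitly at threshold. For three species the integrand contains the roots of a cubic equation and has been treated numerically, apart from special cases \cite{Ma21}. None of these forms displays the convexity properties on which the thermodynamics depends.

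The stability of the uniform liquid has accordingly been studied for particular mixtures \cite{Anc18,Sta18} or by approximate analytic methods \cite{Pet15,Zin21,He23}. The most complete treatment we know, by He {\it et al.} \cite{He23}, finds two liquid-gas transitions ending at critical points. Its analytic results hold to leading order in the distance from threshold, and its heteronuclear diagrams use a single-mode approximation. The surface tension is known analytically when the density ratio is locked \cite{Pet15}, and numerically otherwise \cite{Anc18,Cik21}. Finite droplets are generally held to saturate, so that atoms added beyond a certain imbalance remain unbound \cite{Pet15,Anc18,Fly23,Liu26}.

Here we derive a representation of the LHY energy, Eq.~(\ref{main}), that covers any number of species and all masses and couplings. We then use it to settle the above questions within the density functional of Ref.~\cite{Anc18}. Every result is analytic. The functional itself, based on contact interactions and the Local Density Approximation (LDA), is taken as given.

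Section II contains the representation and the bounds that follow from it. Section III deals with the uniform liquid, its spinodal lines and its phase transitions. The surface tension is obtained in Sec.~IV and finite droplets are treated in Sec.~V. Section VI summarizes the results, and three longer derivations are collected in the Appendix.

\section{Density Functional approach}

We set $\hbar=1$. Species $i$ has mass $m_i$ and density $n_i=|\Psi_i|^2$. The couplings $g_{ij}=2\pi a_{ij}(m_i^{-1}+m_j^{-1})$ form a real symmetric matrix $G$ with $g_{ii}>0$. The energy is
\begin{equation}
E=\int d{\bf r}\Big\{\sum_i\frac{|\nabla\Psi_i|^2}{2m_i}+\cE(n)\Big\},\qquad
\cE=Q+L,\qquad Q=\tfrac12\,n\cdot Gn ,
\label{func}
\end{equation}
where $n=(n_1,n_2,\dots)$ and $L$ is the LHY energy density. Let $\epsilon={\rm diag}(k^2/2m_i)$ and $U_{ij}=g_{ij}\sqrt{n_in_j}$. The squared Bogoliubov energies $E_\alpha^2$ are the eigenvalues of $\epsilon^2+2\epsilon^{1/2}U\epsilon^{1/2}$, and \cite{Pet15,Ma21,Pet23}
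\begin{equation}
L=\frac12\int\frac{d^3k}{(2\pi)^3}\Big[\sum_\alpha E_\alpha-\sum_i(\epsilon_i+U_{ii})+\sum_{ij}\frac{U_{ij}^2}{\epsilon_i+\epsilon_j}\Big].
\label{bog}
\end{equation}
We show that this equals
\begin{equation}
L=\frac{4}{5\pi^2}\int_0^\infty ds\,\Tr X(s)^{5/2},\qquad
X_{ij}=g_{ij}\sqrt{n_i\phi_i\,n_j\phi_j},\qquad
\phi_i(s)=\frac{m_i}{1+m_i^2s^2}.
\label{main}
\end{equation}
The identity holds also for indefinite $G$, where $L$ is complex, if all roots and logarithms of negative numbers are taken above the cut.

The derivation starts from the usual one-loop frequency integral. Put $\chi_i=2\epsilon_i/(\omega^2+\epsilon_i^2)$ and $Y=\chi^{1/2}U\chi^{1/2}$. The matrix $1+Y$ is congruent to $\omega^2+\epsilon^2+2\epsilon^{1/2}U\epsilon^{1/2}$. It therefore has the same number of negative eigenvalues, and its determinant is $\prod_\alpha(\omega^2+E_\alpha^2)/\prod_i(\omega^2+\epsilon_i^2)$. The elementary integrals
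\[
\int_0^\infty\frac{d\omega}{\pi}\ln\frac{\omega^2+a^2}{\omega^2+b^2}=a-b,\qquad
\int_0^\infty\frac{d\omega}{\pi}\chi_i=1,\qquad
\int_0^\infty\frac{d\omega}{\pi}\chi_i\chi_j=\frac{2}{\epsilon_i+\epsilon_j}
\]
turn the bracket in Eq.~(\ref{bog}) into $\pi^{-1}\int_0^\infty d\omega\,\Tr h(Y)$, with $h(y)=\ln(1+y)-y+y^2/2$.

Now substitute $\omega=sk^2/2$. Then $\chi_i=4\phi_i(s)/k^2$ and $Y=4X(s)/k^2$. At fixed $s$ the momentum is only an overall factor, whatever the masses, and
\begin{equation}
L=\frac{1}{8\pi^3}\int_0^\infty ds\sum_\lambda\int_0^\infty dk\,k^4\,h(4\lambda/k^2),
\end{equation}
where $\lambda$ runs over the eigenvalues of $X(s)$. The integrations can be interchanged because $\int k^4|h(c/k^2)|\,dk\le{\rm const}\,|c|^{5/2}$ and $X=O(s^{-2})$. Since $h'(y)=y^2/(1+y)$, an integration by parts gives
\[
\int_0^\infty k^4h(c/k^2)\,dk=\frac{2c^3}{5}\int_0^\infty\frac{dk}{k^2+c+i0}=\frac{\pi}{5}(c+i0)^{5/2},
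\]
and Eq.~(\ref{main}) follows.

For equal masses, $\int_0^\infty\phi_i^{5/2}ds=\frac23m_i^{3/2}$ leads back to the familiar sum of fifth powers of the sound velocities. For two species with $g_{12}^2=g_{11}g_{22}$, the matrix $X$ has rank one and
\begin{align}
L&=\frac{4}{5\pi^2}\int_0^\infty ds\,(g_{11}n_1\phi_1+g_{22}n_2\phi_2)^{5/2}
=\frac{8m_1^{3/2}}{15\pi^2}(g_{11}n_1)^{5/2}f(x),\nonumber\\
f(x)&=\frac32\int_0^\infty ds\Big[\frac{1}{1+s^2}+\frac{xz}{1+z^2s^2}\Big]^{5/2},
\label{binary}
\end{align}
with $z=m_2/m_1$ and $x=g_{22}n_2/g_{11}n_1$. This is the function $f(z,1,x)$ of Refs.~\cite{Anc18,Nai21}.

From here on, $L$ is evaluated with a positive semidefinite matrix $G_0$ having the same diagonal as $G$. For a mixture that is stable in mean field, $G_0=G$. For a collapsing binary mixture we follow Refs.~\cite{Pet15,Anc18} and use Eq.~(\ref{binary}). The matrix $X$ then has the same spectrum as
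\begin{equation}
M(s)=\sum_in_i\phi_i(s)\,\Pi_i,\qquad \Pi_i=G_0^{1/2}e_ie_i^TG_0^{1/2}\ge0 ,
\label{M}
\end{equation}
where $e_i$ are the unit vectors. This matrix is {\it linear} in the densities.

A first consequence is a pair of algebraic bounds. For any reference mass $m_0>0$,
\begin{equation}
\frac{8}{15\pi^2}\Tr\Big[\sum_i\rho\Big(\frac{m_i}{m_0}\Big)m_i^{3/5}n_i\Pi_i\Big]^{5/2}\le L\le
\frac{8}{15\pi^2}\Tr\Big[\sum_im_i^{3/5}n_i\Pi_i\Big]^{5/2},
\label{bounds}
\end{equation}
where $\rho(z)=\frac32z^{2/5}I(z)$ and
\begin{equation}
I(z)=\int_0^\infty\frac{ds}{(1+s^2)^{3/2}(1+z^2s^2)}=\frac{z^2T(z)-1}{z^2-1},\qquad
T(z)=\frac{\arccos(1/z)}{\sqrt{z^2-1}},
\end{equation}
continued analytically to $z\le1$.

For the upper bound we use Epstein's theorem \cite{Eps73}: for fixed $B$ and $0<p\le1$, the map $A\mapsto\Tr(B^\dagger A^pB)^{1/p}$ is concave on positive matrices. It is homogeneous of degree one, so the integral of its values is at most its value at $\int A\,ds$. We apply this with $p=2/5$, $B=G_0^{1/2}$ and $A(s)={\rm diag}(n_i\phi_i)^{5/2}$.

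For the lower bound, let $\zeta(s)\propto(1+m_0^2s^2)^{-3/2}$ with $\int\zeta^{5/3}ds=1$. The triangle inequality for the Schatten norm and H\"older's inequality give $\Tr(\int\zeta M\,ds)^{5/2}\le\int\Tr M^{5/2}ds$. It remains to insert $\int\zeta\phi_i\,ds=(2/3)^{2/5}m_i^{3/5}\rho(m_i/m_0)$.

In the binary case the upper bound reads $f\le(1+z^{3/5}x)^{5/2}$, and the right-hand side is the effective expression of Ref.~\cite{Min19}. That expression thus never underestimates the LHY energy, and Eq.~(\ref{bounds}) extends it to all $G_0$ and any number of species. Its relative error is at most $1-\min_i\rho(m_i/m_0)^{5/2}$. We have $\rho(z)=1-\frac{24}{175}\ln^2z+O(\ln^3z)$. Taking $m_0=\sqrt{m_{\max}m_{\min}}$, the error is at most $\frac{3}{35}\ln^2(m_{\max}/m_{\min})$ to leading order. The binary expansion of Ref.~\cite{Min19} attains this value at $z^{3/5}x=1$, so the constant is optimal.

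\section{Uniform system}

\subsection{Self-bound mixtures}

Consider two species with $g_{12}=-(1+\delta)g$, where $g=\sqrt{g_{11}g_{22}}$ and $\delta>0$ need not be small. The chemical potentials are $\mu_i=\partial\cE/\partial n_i$ and the pressure is $P=Q+\frac32L$. At given chemical potentials the ground state minimizes $\Omega(n)=\cE(n)-\mu\cdot n$.

In Ref.~\cite{Anc18} mechanical and diffusive stability were checked separately from stability against evaporation. At nonnegative pressure they follow from it, and more is true. {\it A state $n^*$ with both species present, $\mu_1\le0$, $\mu_2\le0$ and $P\ge0$ is the absolute minimum of $\Omega$. The only other minimum is the vacuum, when $P=0$.}

To see this, write
\begin{equation}
\frac{\Omega(n)+P}{n_1n_2}=g_{12}+\frac{g_{11}n_1}{2n_2}+\frac{g_{22}n_2}{2n_1}+\frac{L(n)}{n_1n_2}
+\frac{|\mu_1|}{n_2}+\frac{|\mu_2|}{n_1}+\frac{P}{n_1n_2},
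\label{geo}
\end{equation}
and use $\ln n_1$ and $\ln n_2$ as variables, as in geometric programming \cite{Boy04}. Sums, integrals and positive powers of log-convex functions are log-convex. By Eq.~(\ref{binary}), $\ln L$ is therefore convex in these variables, and so is every term of Eq.~(\ref{geo}).

The sum is strictly convex. Indeed, the terms in $g_{11}$ and $g_{22}$ are strictly convex in every direction except $(1,1)$, and the LHY term is strictly convex along $(1,1)$. The sum and its gradient vanish at $n^*$, so it is positive elsewhere. On the axes $\Omega>0$ except at the origin, which completes the proof.

The states that coexist with vacuum can now be listed. On the ray $n=\tau^2\nu$ the pressure vanishes at
\begin{equation}
\tau_0=-\frac{2Q(\nu)}{3L(\nu)},
\label{tau0}
\end{equation}
provided $Q(\nu)<0$, and there $\cE=Q/3=-L/2$. We label the composition by $w=\ln(n_2\sqrt{g_{22}}/n_1\sqrt{g_{11}})$, so that $Q=-gn_1n_2(1+\delta-\cosh w)$. At $P=0$ one has $\mu_2n_2=\eta\cE$ and $\mu_1n_1=(1-\eta)\cE$, with
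\begin{equation}
\eta=\frac{\partial\ln(|Q|^3/L^2)}{\partial\ln n_2}=3-\frac{3\sinh w}{1+\delta-\cosh w}-\frac{2xf'(x)}{f(x)}.
\label{eta}
\end{equation}
Since $\cE<0$, both chemical potentials are nonpositive if and only if $0\le\eta\le1$. The ratio $xf'/f$ lies in $[0,5/2]$ and is nondecreasing by log-convexity. Hence $\eta$ runs from $+\infty$ to $-\infty$ on the interval $\cosh w<1+\delta$, with
\[
-\frac{d\eta}{dw}\ge3\,\frac{(1+\delta)\cosh w-1}{(1+\delta-\cosh w)^2}\ge\frac3\delta .
\]
The self-bound liquid therefore occupies a single, nonempty window of compositions, of width
\begin{equation}
\Delta\ln(n_2/n_1)\le\delta/3
\label{window}
\end{equation}
for all masses and couplings. Equation (\ref{eta}) also gives $|\sinh w|\le\delta$ inside the window, so the width is $(\delta/3)[1+O(\delta)]$ for small $\delta$. The order of magnitude was known \cite{Pet15}, and the bound explains the narrow regions found in Refs.~\cite{Anc18,Sta18}. For the $^{23}$Na-$^{87}$Rb mixture of Ref.~\cite{Anc18} with $a_{12}=-80\,a_0$, one has $\delta\simeq0.33$ and the width cannot exceed $0.11$.

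\subsection{Spinodal lines}

We return to any number of species and any $G$. Let $\Lambda(n)$ be the Hessian of $L$ and $H=G+\Lambda$ that of $\cE$. For a direction $v$ in density space put $V(s)=\sum_iv_i\phi_i(s)\Pi_i$. The Appendix derives the following property from Eqs.~(\ref{main}) and (\ref{M}). {\it The form $v\cdot\Lambda(n)v$ is nonnegative, nondecreasing in each density, and concave in $n$. Along a segment parallel to $v$ it is strictly concave unless $V\equiv0$, in which case it vanishes.}

We exclude the degenerate situation in which some $v\ne0$ has both $V\equiv0$ and $v\cdot Gv=0$, so that the energy is exactly linear along $v$. This cannot happen for distinct masses, because the $\phi_i$ are then linearly independent. Nor can it happen in an attractive binary mixture, where $V\equiv0$ requires $v_1v_2<0$ and hence $v\cdot Gv>0$. Three conclusions follow.

(i) The locally stable region $S=\{n:H(n)\ge0\}$ is convex, and adding atoms of any species never takes a state out of it.

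(ii) Two different states $n,n'$ of $S$ have different chemical potentials. With $v=n'-n$, the form $v\cdot Hv$ is nonnegative on the segment joining them and does not vanish identically. Its integral, $v\cdot[\mu(n')-\mu(n)]$, is thus positive. Applying this to each subset of species, we find that {\it two coexisting phases never contain the same set of species}. In a binary mixture, attractive or repulsive, two mixed phases cannot coexist. In particular, the mixed bubbles of Ref.~\cite{Nai21} can only be in equilibrium with a pure gas.

(iii) There is no critical point at which all species are present. If $v\cdot Hv=0$ at such a stationary point of $\Omega$, strict concavity makes $v\cdot Hv$ negative on at least one side of it along $v$. The point is then not a local minimum.

For the attractive binary mixture the boundary of $S$ is explicit. On the ray $n=\tau^2\nu$ we have $\Lambda(n)=\tau\Lambda(\nu)$, so the diffusive spinodal condition $\det H=0$ is quadratic in $\tau$. Its positive root is
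\begin{equation}
\tau_d=\frac{2\Delta}{b+\sqrt{b^2+4\Delta\det\Lambda}},\qquad
\Delta=g_{12}^2-g^2,\qquad b=g_{11}\Lambda_{22}+g_{22}\Lambda_{11}+2|g_{12}|\Lambda_{12},
\label{taud}
\end{equation}
with $\Lambda=\Lambda(\nu)$, and $S$ is the region $\tau\ge\tau_d$.

The incompressibility is $\kappa=n\cdot Hn=2Q+\frac{15}{4}L$, which vanishes at $\tau=\frac45\tau_0$. Because $H>0$ implies $\kappa>0$, the mechanical line lies on the unstable side of the diffusive one and can touch it only where $Hn=0$. This ordering was noted in Ref.~\cite{He23}. Contrary to a conclusion of Ref.~\cite{Anc18}, it cannot be reversed by a choice of mixture.

The diffusive line meets the axis $n_2=0$ at $n_1^c=\tau_d^2$, evaluated at $\nu=(1,0)$. There the integrals are elementary:
\begin{equation}
\Lambda_{ij}=\frac{3m_1^{3/2}g_{11}^{1/2}}{\pi^2}g_{ii}g_{jj}J_{ij},\qquad
J_{11}=\frac23,\quad J_{12}=zI(z),\quad J_{22}=\frac{z^2[1+(z^2-2)T(z)]}{2(z^2-1)}.
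\end{equation}
For $z=1$ and $\delta\to0$ this reproduces the critical density of Ref.~\cite{He23}.

By (ii), the possible ground states at given $\mu$ are the vacuum, two pure gases and one liquid. The two gases never coexist, since $v\cdot Hv>0$ when $v_1v_2<0$, which makes $\Omega$ strictly convex on the segment between them. Take gas 1 at density $n_1$ and raise $\mu_2$ at fixed $\mu_1$. The gas is the ground state for very negative $\mu_2$, and it remains a strict local minimum as long as $\mu_2<\bar\mu_2\equiv\partial_2\cE(n_1,0)$. At $\mu_2=\bar\mu_2$ it is a stationary point of $\Omega$, and there are two cases.

If $n_1\ge n_1^c$, this point belongs to $S$. A competing liquid is excluded by (ii), and a competitor on either axis by strict convexity along the connecting segment. The gas is then the unique ground state up to $\bar\mu_2$, and species 2 enters continuously.

If $n_1<n_1^c$, the matrix $H$ has a negative direction, which can be chosen with $v_2>0$. The gas is not a local minimum at $\bar\mu_2$, so it has already given way to the liquid through a first-order transition.

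The same holds with the species interchanged. The phase diagram thus has the topology found in Ref.~\cite{He23} for every mass ratio and every $\delta>0$.

\section{Surface tension of the binary liquid}

Let $n^*$ be any liquid in the window of Sec.~III\,A. Define
\begin{equation}
e=-\cE(n^*),\qquad K=\frac{n_1^*}{2m_1}+\frac{n_2^*}{2m_2},\qquad
\Gamma=g_{11}m_1^2+g_{22}m_2^2+2|g_{12}|m_1m_2 .
\end{equation}
The surface tension $\sigma$ is the infimum of the grand potential per unit area over planar profiles joining $n^*$ to vacuum. With $\Phi_i=\Psi_i/\sqrt{2m_i}$ its density is $|\Phi'|^2+\Omega$, and we have shown that $\Omega\ge0$. Now $|\Phi'|^2+\Omega\ge2\sqrt\Omega\,|\Phi'|$, with equality for a suitable parametrization of any path. Hence
\begin{equation}
\sigma=2\inf\int\sqrt\Omega\,|d\Phi|,
\label{geodesic}
\end{equation}
where the infimum is over paths in the density plane.

We use coordinates $n=t^2(n^*+yv)$ with $v=K(m_1,-m_2)$. They are chosen so that $|\Phi|^2=Kt^2$. Thus $|d\Phi|^2=K(dt^2+t^2d\theta^2)$, where the polar angle $\theta$ depends only on $y$. Using $Q(n^*)=-3e$, $L(n^*)=2e$, $\mu\cdot n^*=-e$ and $v\cdot Gv=K^2\Gamma$, we obtain the exact expression
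\begin{equation}
\frac{\Omega}{e}=(1-t)^2A(t)-y\,t^2(1-t)\,p(t)+\frac{y^2t^4}{2\gamma}+t^5R(y).
\label{omega}
\end{equation}
Here
\begin{gather*}
A=t^2(1+2t),\qquad p=\alpha(1+t)+\beta t^2,\\
\alpha=\frac{v\cdot\mu}{e},\qquad\beta=\frac{v\cdot\nabla L(n^*)}{e},\qquad\gamma=\frac{e}{K^2\Gamma},
\end{gather*}
and $eR(y)=L(n^*+yv)-L(n^*)-y\,v\cdot\nabla L(n^*)$ is nonnegative because $L$ is convex.

The path $y=0$ gives an upper bound on $\sigma$. A lower bound follows by dropping $R$ and $d\theta$ and minimizing over $y$ at each $t$. For all masses and couplings,
\begin{equation}
2\sqrt{Ke}\int_0^1dt\,(1-t)\Big[A-\frac{\gamma p^2}{2}\Big]_+^{1/2}\le\sigma\le\sigma_0\equiv\frac{6(1+\sqrt3)}{35}\sqrt{Ke},
\label{sigbounds}
\end{equation}
where $[\,\cdot\,]_+$ is the positive part. The value $\sigma_0$ is Petrov's density-locked result \cite{Pet15}, evaluated at the actual bulk composition. It scales as $\delta^{7/2}$ near threshold, in line with the steep variation computed in Ref.~\cite{Anc18}.

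The lower bound also gives the first correction, as shown in the Appendix by constructing a path that matches it. For $\delta\to0$ at fixed masses and $g_{ii}$, and uniformly in the window,
\begin{equation}
\sigma=\sigma_0-\sqrt{\frac Ke}\;\frac{(m_1\mu_1-m_2\mu_2)^2}{4\Gamma}\,\ln\frac1\delta+O(\delta\,\sigma_0).
\label{siglog}
\end{equation}
The second term is generically of relative order $\delta\ln(1/\delta)$. It comes from the outer tail of the surface, where the two wave functions would decay at the different rates $\sqrt{2m_i|\mu_i|}$.

By Eqs.~(\ref{tau0}) and (\ref{window}), $\sigma_0$ changes only by a relative amount $O(\delta)$ across the window. The logarithm is therefore the leading dependence of the surface tension on composition, and to this accuracy $\sigma$ is largest at $m_1\mu_1=m_2\mu_2$. The state of minimum energy per particle, used in Ref.~\cite{Anc18}, has $\mu_1=\mu_2$ instead. Its surface tension contains the logarithm whenever the masses differ.

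\section{Droplets}

The bulk liquid has a sharp evaporation threshold, but a finite droplet has none. {\it Suppose that the binary functional (\ref{func}) is negative for some configuration with at most $N_1$ and $N_2$ atoms. Then it has a spherical ground state in free space with exactly $N_1$ and $N_2$ atoms, and both chemical potentials are strictly negative.} The hypothesis holds as soon as $N_1$ and $N_2$ exceed the atom numbers of one sufficiently large flat-top droplet. It continues to hold when atoms of either species are added.

The mechanism is the ``trapping collapse'' found by Chen, Prokof'ev and Svistunov for repulsive bosons in a fixed well \cite{Che18}. Here the well is self-consistent, and one must also exclude that the droplet splits or spreads. Rearrangement and zero-energy arguments of the kind used below are familiar for nonlinear Schr\"odinger systems \cite{Gou16}. The obstacle in our case is that the LHY term makes the two species repel at high density.

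We first show that such densities are never reached. Let $B=(B_1,B_2)$ be an absolute minimum of $\cE$. It exists because $L$ dominates at large $n$. Both $B_i$ are positive, because $\cE$ takes negative values but is nonnegative on the axes.

By homogeneity $\nabla L=\frac23\Lambda n$, so $\nabla\cE(B)=0$ reads $(G+\frac23\Lambda)B=0$. This requires $|g_{12}|-\frac23\Lambda_{12}>0$ and
\[
\big(|g_{12}|-\tfrac23\Lambda_{12}\big)^2=\big(g_{11}+\tfrac23\Lambda_{11}\big)\big(g_{22}+\tfrac23\Lambda_{22}\big)>\big(\tfrac23\Lambda_{12}\big)^2 .
\]
Hence $\Lambda_{12}(B)<\frac34|g_{12}|$. By Eq.~(\ref{binary}), $\Lambda_{12}$ increases with both densities. Therefore $H_{12}<0$ in the whole rectangle $0\le n_i\le B_i$.

For $n_1\ge B_1$ and $n_2\le B_2$ it follows that $\partial_1\cE(n_1,n_2)\ge\partial_1\cE(B_1,n_2)\ge\partial_1\cE(B)=0$. The same holds with the indices exchanged, and when both $n_i\ge B_i$ we have $\cE(n)\ge\cE(B)$. Replacing $\Psi_i$ by $\min(|\Psi_i|,\sqrt{B_i})$ thus raises neither the energy nor the atom numbers.

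Next we make the densities spherical. For densities inside the rectangle,
\begin{equation}
\int\cE\,d{\bf r}=\int[\cE(n_1,0)+\cE(0,n_2)]\,d{\bf r}
+\int_0^{B_1}\!da\int_0^{B_2}\!db\,H_{12}(a,b)\,{\rm Vol}\{n_1>a,\ n_2>b\}.
\end{equation}
Symmetric decreasing rearrangement turns the level sets of $n_1$ and $n_2$ into concentric balls of the same volumes. It leaves the first term unchanged and maximizes the overlaps in the second, where $H_{12}<0$. It does not raise the kinetic energy \cite{Lie01}.

Now minimize $E$ under the relaxed constraints $\int n_i\,d{\bf r}\le N_i$. A minimizing sequence can be taken radial, decreasing and bounded by $B$. Its kinetic energy is bounded, since $\int\cE\,d{\bf r}\ge-|g_{12}|B_1N_2$. Bounded sets of radial functions in $H^1(\mathbb R^3)$ are precompact in $L^4$ and $L^5$ \cite{Str77}, so the interaction energy converges along a subsequence. The weak limit is then a minimizer.

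Both components of the minimizer are nonzero because $E<0$. They satisfy
\begin{equation}
\Big[-\frac{\nabla^2}{2m_i}+\partial_i\cE(n)\Big]\Psi_i=\mu_i\Psi_i ,
\label{EL}
\end{equation}
with $\mu_i\le0$, and with $\mu_i=0$ if $\int n_i\,d{\bf r}<N_i$.

Suppose that $\mu_i=0$. Decreasing densities obey $n_j(r)\le3N_j/4\pi r^3$, so the potential in Eq.~(\ref{EL}) is $O(r^{-3})$. For a potential $W$ with $\int^\infty r|W|\,dr<\infty$, the equation $u''=Wu$ has a basis of solutions asymptotic to $1$ and $r$ \cite{Har02}. Hence $r\Psi_i$ does not tend to zero but to a nonzero constant or to infinity, and $\Psi_i$ is not normalizable. This contradiction shows that $\mu_i<0$. Both constraints are therefore saturated, which proves the statement.

The excess atoms are bound only weakly. Multiplying Eq.~(\ref{EL}) by $\Psi_1$, integrating, and dropping positive terms gives
\begin{equation}
0<-\mu_1\le|g_{12}|B_1N_2/N_1 .
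\label{mubound}
\end{equation}
The exact behavior is derived in the Appendix. For $N_1\to\infty$ at fixed $N_2$, with $\hbar$ restored,
\begin{equation}
\mu_1=-\frac{\hbar^2\,[1+o(1)]}{128\,m_1a_{11}^2N_1^2\ln^2N_1}.
\label{halo}
\end{equation}
The leading term is independent of $N_2$, $m_2$, $a_{22}$ and $a_{12}$. The excess atoms form a halo with decay length $\simeq8a_{11}N_1\ln N_1$. In a smaller box the halo cannot be distinguished from an unbound gas, which would account for the saturation seen numerically \cite{Anc18,Fly23}. In free space, that saturation is a crossover to very weak binding.

\section{Summary and outlook}

We have reduced the LHY energy of an arbitrary Bose mixture to the trace formula (\ref{main}). The heteronuclear expression of Ref.~\cite{Anc18} is its two-species, rank-one case, and the effective expression of Ref.~\cite{Min19} is an upper bound on it. The formula shows that the stable region is convex and that coexisting phases must differ in the species they contain.

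For the attractive binary mixture we have obtained the phase diagram at all mass ratios, the bound $\delta/3$ on the width of the self-bound window, and the surface tension beyond density locking. We have also shown that droplets of negative energy bind any number of excess atoms, and found the asymptotic binding energy.

These are statements about the LDA functional. They do not include finite-range effects \cite{Sta18,Cik21} or terms beyond LHY, which grow with $\delta$. It would be useful to compare Eq.~(\ref{siglog}) with Monte Carlo calculations. Another open problem is to find the self-bound region when several pairs of species attract each other, since the argument based on Eq.~(\ref{geo}) relies on there being a single negative term.

\appendix*
\section{}

\subsection*{1. Hessian of the LHY energy}

The standard formula for the second derivative of a trace function reads, in the eigenbasis of $M$,
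\[
\frac{d^2}{d\tau^2}\Tr(M+\tau V)^{5/2}\Big|_{\tau=0}
=\frac52\sum_{ab}|V_{ab}|^2\frac{\lambda_a^{3/2}-\lambda_b^{3/2}}{\lambda_a-\lambda_b}
=\frac{15}{4}\int_0^1d\xi\sum_{ab}|V_{ab}|^2\sqrt{\xi\lambda_a+(1-\xi)\lambda_b}.
\]
Following a method used for matrix entropies \cite{Han14}, we introduce the operator ${\cal Z}F=\xi MF+(1-\xi)FM$. It acts on matrices $F$, with scalar product $\langle F,F'\rangle=\Tr F^TF'$. Then
\begin{equation}
v\cdot\Lambda(n)v=\frac{3}{\pi^2}\int_0^\infty ds\int_0^1d\xi\,\langle V,{\cal Z}^{1/2}V\rangle .
\end{equation}
The operator ${\cal Z}$ is positive, linear in $n$, and nondecreasing in each $n_i$. The square root is operator monotone and operator concave, which gives positivity, monotonicity and concavity.

For strictness, move along the interior of a segment $n+\tau v$. There the range of $M$ is fixed and contains that of $V$. Restricting to this range we have ${\cal Z}>0$. Let ${\cal W}=d{\cal Z}/d\tau$ and ${\cal R}=({\cal Z}+r)^{-1}$. From ${\cal Z}^{1/2}=\pi^{-1}\int_0^\infty r^{-1/2}(1-r{\cal R})\,dr$ we get
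\[
\frac{d^2}{d\tau^2}\langle V,{\cal Z}^{1/2}V\rangle=-\frac2\pi\int_0^\infty dr\,r^{1/2}\,\|{\cal R}^{1/2}{\cal W}{\cal R}V\|^2 .
\]
As $r\to\infty$, $r{\cal W}{\cal R}V\to{\cal W}V=V^2$. The right-hand side is therefore negative whenever $V(s)\ne0$.

\subsection*{2. Surface tension near threshold}

In the window $w=O(\delta)$, so $3e=\delta gn_1^*n_2^*[1+O(\delta)]$ and $\gamma$ is of the same order as $\delta$. The constants $\alpha$ and $\beta$ are bounded, because $|\mu_i|n_i^*\le e$ and $0\le n_i^*\partial_iL\le5e$. We claim that
\begin{equation}
\frac{\sigma}{2\sqrt{Ke}}=\int_{\sqrt\gamma}^1dt\,(1-t)\Big[\sqrt A-\frac{\gamma p^2}{4\sqrt A}\Big]+O(\gamma).
\label{claim}
\end{equation}

For the lower bound, discard $t<\sqrt\gamma$ in Eq.~(\ref{sigbounds}) and use $[1-c]_+^{1/2}\ge1-c/2-c^2/2$ for $c\ge0$. The last term contributes $O(\gamma^2\int_{\sqrt\gamma}^1t^{-3}dt)=O(\gamma)$.

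For the upper bound, take the path
\[
y(t)=\frac{\gamma(1-t)p(t)}{t^2+C\gamma},
\]
with a constant $C$ large enough that $n_i^*+yv_i\ge n_i^*/2$. On this path $R=O(y^2)$ and $t\,d\theta/dt=O(\gamma/(t^2+C\gamma))$. For $t\le\sqrt\gamma$, Eq.~(\ref{omega}) gives $\Omega/e=O(t^2)$ and $|d\Phi|=O(\sqrt K)\,dt$, so this part contributes $O(\gamma)$. For $t\ge\sqrt\gamma$, completing the square in $y$ gives
\[
\frac\Omega e=(1-t)^2\Big[A-\frac{\gamma p^2}{2}+O\Big(\frac{\gamma^2}{t^2}\Big)\Big],\qquad
|d\Phi|=\sqrt K\Big[1+O\Big(\frac{\gamma^2}{t^4}\Big)\Big]dt .
\]
By concavity of the square root, the integrand exceeds that of Eq.~(\ref{claim}) by at most $O(\gamma^2/t^3)$. This proves the claim.

Finally, $(1-t)p^2/\sqrt A=\alpha^2/t+O(1)$. Hence $\sigma=\sigma_0-\frac14\sqrt{Ke}\,\gamma\alpha^2\ln(1/\gamma)+O(\gamma\sigma_0)$. Since $\gamma\alpha^2=(m_1\mu_1-m_2\mu_2)^2/e\Gamma$, this is Eq.~(\ref{siglog}).

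\subsection*{3. The halo}

We fix $N_2$ and consider the ground states constructed in Sec.~V. The letters $c$ and $C$ denote positive constants independent of $N_1$. By Eq.~(\ref{mubound}), $q\equiv\sqrt{-2m_1\mu_1}\to0$ as $N_1\to\infty$. The function $u=\sqrt{8\pi a_{11}}\,r\Psi_1$ is positive, decays exponentially, and obeys
\begin{equation}
u''=\Big(q^2+\frac{u^2}{r^2}+W\Big)u,\qquad W=2m_1(g_{12}n_2+\partial_1L),\qquad
N_1=\frac{1}{2a_{11}}\int_0^\infty u^2dr .
\label{ueq}
\end{equation}
We have $n_2\le C/r^3$ and $0\le\partial_1L\le C(n_1+n_2)^{3/2}$. Therefore $-C/r^3\le W\le C(1+u^3)/r^3$.

Let $j=1+O(1/r)$ solve $j''=-Cj/r^3$, and fix a large $r_0$ beyond which $j\ge1/2$. The Wronskian $u'j-uj'$ increases for $r\ge r_0$ and vanishes at infinity, so $u/j$ decreases. Since $n_1\le B_1$, it follows that for $r'\ge r\ge r_0$
\begin{equation}
u(r)\le C,\qquad|W(r)|\le C/r^3,\qquad u(r')\le(1+C/r)\,u(r).
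\label{apriori}
\end{equation}
Also $u(r_0)\ge c$. Indeed, the energy does not increase with $N_1$, so $c\le-E\le|g_{12}|n_1(0)N_2$. The potential in Eq.~(\ref{EL}) is uniformly bounded, and Harnack's inequality carries this lower bound from the origin to $r_0$.

Write $u=e^{-qr}D^{-1/2}$. Multiplying Eq.~(\ref{ueq}) by $e^{-qr}$ and integrating from $r$ to infinity gives
\[
\frac{D'}{2D}=-\frac{u'}{u}-q=\int_r^\infty dr'\,e^{-q(r'-r)}\frac{u(r')}{u(r)}\Big[\frac{u(r')^2}{r'^2}+W(r')\Big].
\]
With Eq.~(\ref{apriori}) this becomes, for $r\ge r_0$,
\begin{equation}
\frac{dD}{d\ln r}=2\Theta\,e^{-2qr}+O\Big(\frac Dr\Big),\qquad
\Theta=r\int_r^\infty\frac{dr'}{r'^2}\,e^{-q(r'-r)}\Big[\frac{u(r')}{u(r)}\Big]^3\le\Big(1+\frac Cr\Big)^3 .
\label{flow}
\end{equation}
In particular $|d\ln u/d\ln r|\le qr+C(u^2+1/r)$. Restricting the integral to $r'\le2r$ shows that $\Theta\ge c$ for $qr\le1$. Restricting it to $r'\le\ell r$, with $\ell$ arbitrarily large, shows that $\Theta\to1$ when $qr$, $1/r$ and $u(r)$ all tend to zero.

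The coefficient $O(1/r)$ in Eq.~(\ref{flow}) is integrable in $\ln r$, and $c\le D(r_0)\le C$. Gronwall's inequality then gives $c\ln r\le D\le C\ln r$ for $r_0\le r\le1/q$. Thus $u$ is small at large $r$, and $dD/d\ln r\to2$ when $r\to\infty$ and $qr\to0$. Integrating Eq.~(\ref{flow}), we find for every fixed $\varepsilon>0$
\[
D(r)=[2+o(1)]\ln(1/q)\qquad\text{uniformly for }r\ge\varepsilon/q .
\]
The region $r<\varepsilon/q$ contributes $O(\varepsilon/[q\ln(1/q)])$ to $\int u^2dr$. Letting first $q\to0$ and then $\varepsilon\to0$, we obtain
\[
N_1=\frac{1+o(1)}{8a_{11}\,q\ln(1/q)} .
\]
Solving for $q$ and using $\mu_1=-q^2/2m_1$ gives Eq.~(\ref{halo}).

\end{document}
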